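\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\wtV}{\widetilde V}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Flexible domains and the strong Weinstein conjecture]
{Flexible Weinstein domains and the strong Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


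\begin{abstract}
Let $S$ be the boundary of a flexible Weinstein domain of dimension at
least six. We prove that the concave end of every symplectic cobordism
with $S$ among its convex boundary components carries a nullhomologous
Reeb link, whose total action is bounded in terms of $S$ alone. In the
Liouville case there is a contractible Reeb orbit with the same bound.
No condition is imposed on Chern classes or fundamental groups, and the
cobordism need not be semipositive. The main step is to embed an
arbitrary flexible domain into a symplectic manifold ruled by
holomorphic spheres.
\end{abstract}

\maketitle

\section{Introduction}

Geiges and Zehmisch~\cite{GZ} considered semipositive symplectic
cobordisms whose convex end contains the boundary $S$ of a subcritical
domain in a product $P\times\C$. They found a nullhomologous Reeb link
of bounded action in the concave end, and a contractible Reeb orbit in
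the Liouville case. Following McDuff~\cite{McD}, they capped off $S$ by
its exterior in $P\times\CP^1$ and studied the spheres in the class of
the second factor. Suhr and Zehmisch~\cite{SZ} removed the
semipositivity assumption by means of polyfolds.

In this paper we extend both conclusions from subcritical to flexible
domains (Theorem~\ref{thm:main}). This frees the convex end from all
topological restrictions beyond those valid for every Weinstein domain:
in dimension $2n\geq6$, any compact almost complex manifold built from
handles of index at most $n$ carries a flexible Weinstein
structure~\cite{CE}. The cap of \cite{GZ} cannot serve in this
generality. A domain in $P\times\C$ has trivial intersection form, and
its Chern classes come from a complex of dimension less than~$n$.

Flexibly fillable contact manifolds have mostly been studied by Floer
theory. Lazarev~\cite{La} and Zhou~\cite{Zh} compare their Liouville
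fillings when the first Chern class vanishes, and Bowden et
al.~\cite{BGMZ} restrict the homology of their strong fillings. The
appendix to \cite{CO} obstructs Liouville cobordisms from hypertight
manifolds to manifolds with vanishing symplectic homology, under
additional hypotheses. Moreno and Zhou~\cite{MZ} show that finite
planarity passes to the concave end of a strong cobordism, provided the
curves responsible for it do not depend on augmentations. We know of no
earlier result that covers all flexibly fillable convex ends.

Our proof constructs a new cap. By the $h$-principle of Eliashberg and
Murphy~\cite{EM}, a flexible domain embeds symplectically wherever it
embeds formally. This was exploited in \cite{MuS} to prove the vanishing
of symplectic homology, and \cite{La} treats flexible domains that embed
formally into subcritical ones. We build a manifold, ruled by spheres
with some singular fibres, into which any given domain embeds formally.
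Fibres of higher dimension produce the required tangent bundle. They
come from a fibrewise linear version of Donaldson's
construction~\cite{Do}, of the kind studied in \cite{Pao,MPS}. Reducible
fibres, modelled on Danielewski's surfaces, produce the intersection
form. The base has no convex boundary. Instead we make it so large that
the relevant spheres cannot cross it.

The results are stated in Section~\ref{section:main} and applied in
Section~\ref{section:applications}. Section~\ref{section:ruled}
constructs the ruled manifold, and the last two sections contain the
holomorphic curve argument. Virtual techniques enter only through
Proposition~\ref{prop:virtual}, which is not needed for the contractible
orbit. Our action bound comes from an $h$-principle and is not explicit.
For the particular hypersurfaces of \cite{GZ}, the explicit bound $\pi$
obtained there and in \cite{SZ} remains the more precise statement.

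\section{The strong Weinstein conjecture}

Let $(M,\xi=\ker\alpha)$ be a closed cooriented contact manifold. We use
the terminology of \cite{ACH,GZ}. Periodic orbits may be multiply
covered, and this applies to contractible orbits as well.

\begin{defn}
A {\bf Reeb link} is a non-empty finite collection of periodic Reeb
orbits. The sum of their periods is called its {\bf total action}. The
{\bf strong Weinstein conjecture} for $(M,\xi)$ asserts that each
contact form defining $\xi$ has a Reeb link representing zero
in~$H_1(M;\Z)$.
\end{defn}

\section{The main technical result}
\label{section:main}

Throughout the paper $n\geq3$.

\subsection{The boundary component $S$}
\label{subsection:S}

Let $(X,\lambda_X)$ be a flexible Weinstein domain of dimension $2n$ in
the sense of~\cite{CE}. Let $X_0\subset X$ be a Liouville subdomain.
This means that $X_0$ is compact and of codimension zero, and that the
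Liouville vector field of some form $\lambda$, differing from
$\lambda_X$ by an exact form, points outwards along $S:=\partial X_0$.
The main case is $X_0=X$. Let $\alpha_S$ be any contact form for the
induced cooriented contact structure on~$S$.

Subcritical domains are flexible. So for $n\geq3$ this class contains
the hypersurfaces of \cite[Section~3.1]{GZ}.

After rescaling $\lambda$ and moving $S$ inwards along the Liouville
flow, we may assume that $\alpha_S=\lambda|_{TS}$ and
$X_0\subset\Int(X)$. After attaching $1$- and $2$-handles, which are
subcritical, we may assume that $X$ is connected and simply connected.

\subsection{The symplectic cobordism $(W,\omega)$}

We consider symplectic manifolds $(W,\omega)$ of dimension $2n$ with the
following properties.
\begin{itemize}
\item[(C1)] $W$ is compact and connected.
\item[(C2)] $\partial W=\overline M\sqcup M_+\sqcup S$, where $M_+$ may
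be empty.
\item[(C3)] $(M,\alpha)$ is a strong concave boundary.
\item[(C4)] $M_+$ is $J_+$-convex for some $\omega$-tame almost complex
structure $J_+$ defined near~$M_+$. For instance, $M_+$ may be a strong
convex boundary.
\item[(C5)] $(S,\alpha_S)$ is a strong convex boundary.
\end{itemize}
These are the conditions of \cite{GZ}, without semipositivity and for
our larger class of manifolds~$S$. We shall also refer to the condition
\begin{itemize}
\item[(L)] $\int_Du^*\omega=\int_{\partial D}u^*\alpha$ for every smooth
disc $u\co(D,\partial D)\to(W,M)$.
\end{itemize}
It holds in the Liouville case of \cite{GZ}, where $\omega$ has a
primitive restricting to $\alpha$ on~$M$.

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
There is a constant $\kappa$, depending only on $(S,\alpha_S)$, with the
following property. If $(W,\omega)$ satisfies {\rm(C1)} to {\rm(C5)} and
$M\neq\emptyset$, then $(M,\alpha)$ has a nullhomologous Reeb link of
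total action less than~$\kappa$. If {\rm(L)} holds as well, then
$(M,\alpha)$ has a contractible Reeb orbit of period less than~$\kappa$.
\end{thm}

Up to a constant factor, any contact form for $\ker\alpha$ is induced on
a graph in the negative half of the symplectisation of $(M,\alpha)$.
Adding the region above this graph to $W$ preserves all our conditions.
Hence:

\begin{cor}
\label{cor:main}
In the situation of Theorem~\ref{thm:main}, the strong Weinstein
conjecture holds for $(M,\ker\alpha)$. Under condition {\rm(L)}, every
contact form for $\ker\alpha$ has a contractible Reeb orbit.\qed
\end{cor}

We also obtain the analogue of McDuff's theorem on connected boundaries.

\begin{thm}
\label{thm:connected}
If $(W,\omega)$ satisfies {\rm(C1)} to {\rm(C5)} and $M$ is empty, then
$M_+$ is empty.
\end{thm}

\section{Applications}
\label{section:applications}

In this section $S$ is connected, and $W_0$ denotes an arbitrary
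connected strong filling of $(S,\alpha_S)$. One may take $W_0$ to be any
connected flexible Weinstein domain.

\subsection{Reeb dynamics and non-squeezing}

\begin{cor}
Every closed connected hypersurface of contact type in $\Int(W_0)$
satisfies the strong Weinstein conjecture. Its induced contact form has
a nullhomologous Reeb link of total action less than~$\kappa$. In
particular, the Gromov width of $W_0$ is at most~$\kappa$.
\end{cor}

\begin{proof}
Cut $W_0$ along the hypersurface, and let $W$ be the component
containing~$S$. By Theorem~\ref{thm:connected}, $W$ has a concave
boundary component. So Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} apply. For the last statement, recall that all
periods on the round sphere of radius $r$ are multiples of~$\pi r^2$.
\end{proof}

\subsection{Lagrangian submanifolds}

\begin{cor}
Let $Q\subset\Int(W_0)$ be a closed connected Lagrangian submanifold
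that admits a metric of non-positive curvature. Then $\omega$ does not
vanish on $\pi_2(W_0,Q)$.
\end{cor}

\begin{proof}
Otherwise the complement of a small cotangent disc bundle of $Q$
satisfies~(L). But $Q$ has no contractible closed geodesic.
\end{proof}

\subsection{Separating hypersurfaces}

\begin{cor}
Every contact type embedding of $(S,\ker\alpha_S)$ into a closed
connected symplectic manifold is separating.
\end{cor}

\begin{proof}
Suppose not. We may take $\alpha_S$ to be the induced form. Removing a
collar of the hypersurface leaves a connected cobordism with concave end
$(S,\rme^\delta\alpha_S)$ and convex end $(S,\alpha_S)$, for some
$\delta>0$. Stacking $j$ rescaled copies gives a cobordism from
$(S,\rme^{j\delta}\alpha_S)$ to $(S,\alpha_S)$. For large $j$ all
periods in the concave end exceed~$\kappa$, contrary to
Theorem~\ref{thm:main}.
\end{proof}

\section{A ruled manifold containing $X$}
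\label{section:ruled}

The construction in this section depends only on the simply connected
domain~$X$. Recall that $X$ retracts onto a spine of dimension at
most~$n$. Over such a complex, stably isomorphic complex vector bundles
of rank $n$ are isomorphic.

\subsection{The base}

\begin{lem}
\label{lem:base}
There are a compact simply connected $(2n-2)$-manifold with non-empty
boundary, an exact symplectic form $\omega_P$ on its
interior~$\widehat P$, a complex vector bundle $\zeta$ over
$\widehat P$, and a map $\phi\co X\to\widehat P$ such that $\phi^*\zeta$
is stably isomorphic to~$TX$.
\end{lem}

\begin{proof}
Let $K$ be the $n$-skeleton of $BU$ in the Schubert decomposition. The
classifying map of $TX$ factors through $K$ up to homotopy. We claim
that $K$ is homotopy equivalent to a compact codimension zero
submanifold of~$\CP^{n-1}$.

For $n=3$ we have $K=\CP^1$. For $n=4$ we have
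$K\simeq\CP^2\vee S^4$, since $\pi_3(\CP^2)=0$. In both cases $K$ embeds
into $\CP^{n-1}$, and we take a regular neighbourhood. For $n\geq5$ we
use Wall's embedding theorem~\cite{Wa66}: if a finite complex of
dimension $k\leq m-3$ has a $(2k-m+1)$-connected map to an $m$-manifold,
then it is homotopy equivalent to a compact codimension zero submanifold
of that manifold. The map $K\to\CP^{n-1}$ classifying $c_1$ is an
isomorphism on $\pi_2$, and $\pi_3(\CP^{n-1})=0$. So this map is
$3$-connected, and $2n-(2n-2)+1=3$. The claim follows.

The interior $\widehat P$ of the submanifold is an open almost complex
manifold. It therefore has an exact symplectic form by Gromov's
$h$-principle~\cite{EMi}. Let $\zeta$ correspond to the universal bundle
over~$K$.
\end{proof}

\subsection{Fibrewise linear equations}

Write $\sigma$ for the Fubini--Study form giving a projective line area
one. Fix an $\omega_P$-compatible almost complex structure $J_P$, with
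associated metric~$g$.

\begin{lem}
\label{lem:linear}
There are a simply connected open set $P\subset\widehat P$, an almost
complex $2n$-manifold $(V_0,J)$, a proper surjection $\pi\co V_0\to P$,
a class $h\in H^2(V_0;\Z)$ represented by a closed form $\tau_0$, and a
map $f\co X\to V_0$, with the following properties.
\begin{itemize}
\item[(i)] Each fibre of $\pi$ is a complex projective space with
tangent bundle $\ker\rmd\pi$. On it, $J$ is the standard complex
structure and $\tau_0=\sigma$. Near a regular value, $\pi$ is the
projectivisation of a Hermitian bundle of rank two.
\item[(ii)] For some $c>0$ and all $v\in TV_0$ we have
$\pi^*\omega_P(v,Jv)\geq c\,|\rmd\pi(v)|^2$.
\item[(iii)] $f^*TV_0\cong TX$ and $f^*h=0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose compact deformation retracts $P_0\subset P_1\subset P_2$ of
$\widehat P$ by removing collars, each in the interior of the next, with
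$\phi(X)\subset P_0$. Put $P=\Int(P_2)$.

Let $E'$ be a Hermitian bundle, of some rank $r+1$, such that
$T\widehat P\oplus E'$ is stably isomorphic to~$\zeta$. Put
$E=E'\oplus\C$ and $N=\PP(E)$. Then $N$ has complex dimension $n+r$. A
unitary connection on $E$ splits $TN$ into horizontal and vertical
parts. It thereby defines an almost complex structure
$J_N=J_P\oplus i$, and a connection on $\OO(1)$ with Chern
form~$\tau_0$. Put $h=c_1(\OO(1))$. Composing $\phi$ with the section
$[0:1]$ gives a map $f_0\co X\to N$. The bundle $f_0^*\OO(1)$ is
trivial, and $f_0^*TN$ is stably isomorphic to~$TX$.

Let $L$ be the trivial line bundle over $\widehat P$, with a unitary
connection of curvature $-i\omega_P$. A section $A$ of
$\Hom(E,\C^r)\otimes L^k$ defines a section $s$ of
$(\OO(1)\otimes L^k)^{\oplus r}$ over $N$, which is holomorphic on the
fibres. In the rest of this proof, norms refer to the metric $kg$ on the
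base and to the sum of $kg$ and the Fubini--Study metric on~$N$. For
large $k$, the curvature of $\OO(1)\otimes L^k$ is uniformly positive in
this metric.

\smallskip
\emph{Step 1: transversality.} There are constants $C,\eta>0$ and, for
all large $k$, sections $A$ such that over $P_2$:
\begin{itemize}
\item[(a)] $|\nabla^jA|\leq C$ for $j\leq3$, and
$|\nabla^j\overline\partial A|\leq Ck^{-1/2}$ for $j\leq2$;
\item[(b)] wherever $|s|<\eta$, the map $\nabla s$ has a right inverse
of norm at most~$1/\eta$.
\end{itemize}
This is obtained by Donaldson's iteration \cite{Do,Au97}, which adds
multiples of peak sections centred on a finite net in~$P_2$. The
iteration is local, so it does not matter that $\widehat P$ is open. Its
input is the following statement. For $A$ satisfying (a), a point $p$,
and small $\delta>0$, one can achieve (b) over a ball of fixed radius
about~$p$, with $\eta=\delta\log(1/\delta)^{-q}$, by adding the peak
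section at $p$ times a matrix of norm at most~$\delta$. Here $q$ is a
fixed exponent.

To check this, trivialise $E$ by radial parallel transport from $p$, and
$L^k$ by the peak section. Cover the part of $N$ over the ball by a
fixed finite number of bounded affine charts $\{v_j=1\}$. In such a
chart, $s$ is a bounded map to $\C^r$ whose $\overline\partial$ has
$C^1$-norm $O(k^{-1/2})$. Adding the matrix $-b\otimes e_j^*$ times the
peak section replaces $s$ by $s-b$. By Auroux's quantitative Sard
theorem~\cite{Au02}, some $b\in\C^r$ with $|b|\leq\delta$ makes $s-b$
transverse to zero in this chart, with an estimate of the required
form. Treat the charts one after the other, making each perturbation
smaller than a fixed fraction of the transversality already achieved.
This only increases the exponent~$q$.

Let $V_0$ be the zero set of $s$ over~$P$. It is a manifold of dimension
$2n$ with fibres $\PP(\ker A_p)$, and $\dim\ker A_p\geq2$. The vertical
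part of $TV_0$ is the tangent space of the fibre. In particular,
$\ker A$ has rank two at and near a regular value.

\smallskip
\emph{Step 2: the almost complex structure.} Along $V_0$, the complex
linear part $\partial s$ is uniformly surjective. The antilinear part
vanishes on vertical vectors, so
$|\overline\partial s(v)|\leq Ck^{-1/2}|\rmd\pi(v)|$. Hence the
orthogonal projection $\varpi\co TV_0\to\ker\partial s$ is an
isomorphism, and
\[ |\varpi v-v|\leq\varepsilon\,|\rmd\pi(v)|,\qquad
\varepsilon=O(k^{-1/2}).\]
Put $J=\varpi^{-1}J_N\varpi$. Then
\[ |Jv-J_Nv|\leq\varepsilon\bigl(|\rmd\pi(v)|+|\rmd\pi(Jv)|\bigr).\]
For large $k$ this gives $|Jv-J_Nv|\leq3\varepsilon|\rmd\pi(v)|$, and
(i) and (ii) follow. Since $L$ is trivial, we also have
$TV_0\oplus\OO(1)^{\oplus r}\cong TN|_{V_0}$. So (iii) follows once we
show that $f_0$ is homotopic to a map into~$V_0$.

\smallskip
\emph{Step 3: the Lefschetz argument.} Choose
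$\psi\co\widehat P\to[0,1]$ with $\psi=0$ on $P_0$ and $\psi=1$
outside~$P_1$. Choose $T$, independent of $k$, with $\rme^T\eta>C$. Put
$s'=\rme^{T\psi}s$. The derivatives of $\psi$ are $O(k^{-1/2})$, so $s'$
is again asymptotically holomorphic and uniformly transverse to zero.

At a critical point of $\log|s'|^2$ the map $\nabla s'$ is not onto, so
$|s'|$ is bounded below there, uniformly in~$k$. Consider the complex
subspace $\{v:\partial s'(v)\in\C s'\}$, whose complex dimension is at
least $n+1$. On it, the sum of the values of the Hessian at $v$ and at
$J_Nv$ equals a negative multiple of the curvature of
$\OO(1)\otimes L^k$ on $(v,J_Nv)$, up to $O(k^{-1/2})|v|^2$. This is the
computation in the proof of the Lefschetz theorem in~\cite{Au97}. Thus
all critical points have index at least $n+1$, and this persists when we
perturb to a Morse function.

Now apply the negative gradient flow to the image of the spine of~$X$.
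This image lies in $\{|s'|\leq C\}$. On that set we have $|s|<\eta$
outside~$P_1$. By (b), each segment of a flow line lying outside $P_1$
has length at most one. For large $k$, therefore, the flow lines stay
over a compact subset of~$P$. In general position, the $n$-dimensional
spine misses all flow lines that converge to critical points of index at
least $n+1$. So it flows into a tubular neighbourhood of $V_0$, and then
retracts into~$V_0$.
\end{proof}

The integer $k$ is fixed from now on.

\subsection{Reducible fibres}
\label{subsection:reducible}

For $z\in\C$ and $w\in\C^{n-2}$ put
\[ G(z,w)=z^2+w_1^3+w_2^7+w_3^2+\dots+w_{n-2}^2-1,\]
where the sum ends with $w_1^3-1$ if $n=3$. The Brieskorn variety
$\{xy=G(z,w)\}\subset\C^{n+1}$ is $(n-1)$-connected, and its tangent
bundle is stably trivial. It contains classes $e_1,e_2\in\pi_n$ with
\begin{equation}
\label{eq:hyperbolic}
e_1\cdot e_1=e_2\cdot e_2=0,\qquad e_1\cdot e_2=1.
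\end{equation}
For odd $n$, take two vanishing cycles of an $A_2$-subdiagram. For even
$n$, the intersection form is, up to sign, that of the Milnor fibre of
type $(2,3,7)$, namely the sum of $E_8$ and two hyperbolic planes. Let
$B$ be the intersection of the variety with a ball so large that $B$ is
a deformation retract. Let $\rho$ be larger than the radius of this
ball.

Let $l$ be the number of $n$-handles of $X$, and put $m=1+l(l+1)/2$. We
may assume that $f$ factors through the spine, so that $\pi(f(X))$ has
measure zero. Choose $m$ regular values of $\pi$ outside this set.
Around them choose small disjoint sets
\[ U_j=\{|x|\leq\rho,\ |w|\leq\rho\},\]
consisting of regular values and disjoint from $\pi(f(X))$. Here
$(x,w)\in\C\times\C^{n-2}$ are Darboux coordinates multiplied by a large
constant.

Near $U_j$, trivialise $\ker A$ unitarily. This identifies $\pi$ with a
product with fibre $\CP^1$, on which we use the affine coordinate~$z$.
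The almost complex structures that are standard on the fibres and induce
an $\omega_P$-tame structure on their normal bundles form a contractible
set. So we may deform $J$ to the product complex structure near
$U_j\times\CP^1$, keeping (i) and~(ii).

Remove the compact set $\{|x|\leq\rho/2,\ |w|=\rho\}$ from each~$U_j$,
and call the resulting open subset of the base~$P^*$. The union $H$ of
the discs $\{x=0,\ |w|<\rho\}$ is closed in~$P^*$. Let $V_1$ be the
complex blow-up of $\pi^{-1}(P^*)$ along the smooth centres
$\{x=0,\ G(z,w)=0\}$ over~$H$. We keep the notation $\pi$, $J$, $h$,
$\tau_0$ on~$V_1$. Property (ii) still holds, since $\pi$ is holomorphic
over each~$U_j$.

Over $\Int(U_j)$, the manifold $V_1$ is the closure of $\{xy=G(z,w)\}$
in $\Int(U_j)\times\CP^1\times\CP^1$. Let
\[ \Phi=\{x=0,\ y=\infty\}\cong H\times\CP^1 \]
be the proper transform of $H\times\CP^1$. It is a closed complex
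hypersurface in~$V_1$. The complement of $\Phi$ contains a copy $B_j$ of
$B$ over each~$U_j$.

The fibre over a point $p\in H$ consists of the sphere
$\Gamma_p\subset\Phi$ and one or two exceptional spheres. Let $F$ denote
the class of a regular fibre and $\Theta$ that of an exceptional sphere.
Then
\begin{equation}
\label{eq:numbers}
\begin{array}{c|ccc}
 & h & \Phi & c_1\\ \hline
F & 1 & 0 & 2\\
\Gamma_p & 1 & -2 & 0\\
\Theta & 0 & 1 & 1
\end{array}
\end{equation}

Over $\Int(U_j)$ the divisor $\{y=\infty\}$ equals
$\Phi+2\{z=\infty\}$. So $\OO(\Phi)$ has a Hermitian metric with Chern
form $y^*\sigma-2z^*\sigma$. Choose a cut-off function $\chi(x)$ with
values in $[0,1]$, equal to $0$ near $x=0$ and to $1$ for
$|x|\geq\rho/2$. Divide the norm on $\OO(\Phi)$ by the $\chi$th power of
the norm of its canonical section. The new Chern form $\theta$ vanishes
for $|x|\geq\rho/2$, so it extends by zero to~$V_1$. On $\ker\rmd\pi$ it
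equals $(1-\chi)(y^*\sigma-2z^*\sigma)$. Hence the closed form
\[ \tau=\tau_0+\tfrac15\theta \]
tames $J$ on $\ker\rmd\pi$. It represents $h+\frac15\Phi$, where we
identify $\Phi$ with its Poincar\'e dual.

\subsection{The formal embedding}

Call an immersion between almost complex manifolds of equal dimension
\emph{formal} if its differential is homotopic to a complex linear
bundle isomorphism.

\begin{lem}
\label{lem:formal}
There is a formal embedding $f_1\co X\to V_1\setminus\Phi$ with
$f_1^*h=0$.
\end{lem}

\begin{proof}
Over $P\setminus\bigcup U_j$, which is simply connected, $\pi$ is a
proper map of manifolds whose fibres are projective spaces. By Smale's
Vietoris theorem~\cite{Sm}, such a map induces an isomorphism
on~$\pi_1$. Join the preimage of this set to each $\Int(B_j)$ by a thin
tube in $V_1\setminus\Phi$. We obtain a simply connected open set~$Y$.

By Lemma~\ref{lem:linear}~(iii) and the Smale--Hirsch theorem for open
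manifolds~\cite{EMi}, the map $f$ is homotopic to a formal immersion
into $\pi^{-1}(P\setminus\bigcup U_j)$. By general position we may
assume that it embeds the union $X'$ of the handles of index less
than~$n$. We may also assume that it immerses the cores
$D_1,\dots,D_l$ of the $n$-handles, with transverse double points and
with interiors disjoint from the image of~$X'$. Let $\lambda_{ij}\in\Z$
be the intersection numbers of the cores. Let $\mu_i$ be their
self-intersection numbers, which lie in $\Z$ for even $n$ and in $\Z/2$
for odd~$n$.

Give $S^n\times D^n$ the almost complex structure defined by the stable
framing that extends over the ball. Since $TB$ is stably trivial, each
class in $\pi_n(B_j)$ is represented by a formal immersion of
$S^n\times D^n$. The connected sum of an $n$-handle with such an
immersion is again a formal immersion of~$X$. Indeed, sliding that
handle over the new one embeds $X$ into $X\natural(S^n\times D^n)$. This
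embedding is formal, because the stable complex tangent bundle of the
sum is pulled back from $X$ by the collapse of the new summand.

Under connected sums the numbers $\lambda_{ij}$ are bilinear, and
$\mu(a+b)=\mu(a)+\mu(b)+a\cdot b$; see \cite[Chapter~5]{Wa70}. For each
pair $i<j$ use a separate copy of~$B$, and add $e_1$ to $D_i$ and
$-\lambda_{ij}e_2$ to~$D_j$. By \eqref{eq:hyperbolic}, all
$\lambda_{ij}$ are then zero. Next use one further copy for each~$i$.
If $n$ is even, $2\mu(e_\nu)=e_\nu\cdot e_\nu=0$ because the normal
bundles are trivial, so $\mu(e_1+te_2)=t$ takes every integer value. If
$n$ is odd, one of $e_1$, $e_2$, $e_1+e_2$ has $\mu=1$. In either case
we can make $\mu_i$ zero without changing the other numbers.

The complement of the image of $X'$ in $Y$ is simply connected, and
$n\geq3$. So the Whitney trick makes the cores disjointly embedded by a
regular homotopy relative to their boundaries. This gives a formal
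embedding~$f_1$. On $X'$ it is homotopic to~$f$. Since
$H^2(X)\to H^2(X')$ is injective, $f_1^*h=0$.
\end{proof}

\subsection{The symplectic form}
\label{subsection:form}

Let $U^\circ=\{0<|x|<\rho,\ |w|<\rho\}\subset U_1$. Over this set, $V_1$
is holomorphically the product $U^\circ\times\CP^1$. Choose compact sets
$K_0\subset\Int(K_1)\subset K_1\subset P^*$ such that $\Int(K_0)$ is
connected, contains $\pi(f_1(X))$, and meets~$U^\circ$. As $U^\circ$ is
not relatively compact in $P^*$, there is a path in $U^\circ$ from a
point $p_0\notin K_1$ to $\Int(K_0)$. Let $P'$ be a relatively compact
open subset of $P^*$ that contains $K_1$ and this path. Put
$V=\pi^{-1}(P')$, and write $J_V$ for the restriction of~$J$.

The form $\tau$ tames $J_V$ on $\ker\rmd\pi$. By (ii) and compactness of
the closure of~$V$, the form $\tau+R_0\pi^*\omega_P$ tames $J_V$ for
some~$R_0$. This is Thurston's argument in the form given by
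Gompf~\cite{Go}.

Fix $t_0>0$ such that the closed balls of radius $t_0$ centred on
$\partial K_1$ are small convex balls in $P'\setminus K_0$. Let $u$ be a
$J_V$-holomorphic curve that is proper over one of these balls, and
suppose that $\pi\circ u$ passes through the centre and is not locally
constant at some preimage of it. By (ii), $|\rmd(\pi\circ u)|^2$ is
bounded by a constant times $u^*\pi^*\omega_P$. Let $a(t)>0$ be the
integral of this form over the part of $u$ above the ball of
radius~$t$. The isoperimetric inequality and the coarea formula give
$a'\geq\mathrm{const}\cdot\sqrt a$, as in the usual monotonicity lemma.
So $a(t_0)\geq\hbar$, with $\hbar>0$ independent of the curve and the
ball. Choose $R$ with $(R-R_0)\hbar>1$, and put
\[ \omega_V=\tau+R\,\pi^*\omega_P.\]
This form tames $J_V$. A curve as above has $\omega_V$-area greater than
one. Since $\omega_P$ is exact,
\begin{equation}
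\label{eq:class}
[\omega_V]=h+\tfrac15\Phi,\qquad\omega_V(F)=1.
\end{equation}

We now use the embedding theorem of Eliashberg and Murphy~\cite{EM}.
\emph{A formal embedding of a flexible Weinstein domain of dimension
$2n\geq6$ into a symplectic manifold of the same dimension, under which
the symplectic form pulls back to an exact form, is isotopic to a
symplectic embedding of the domain with its form multiplied by some
$\varepsilon>0$.} For $n=3$, the paper \cite{EM} has an additional
hypothesis on the Gromov width, which was removed by
Yoshiyasu~\cite{Yo}.

Apply this to $f_1$, with a small open neighbourhood of $f_1(X)$ as
target. The exactness hypothesis holds by \eqref{eq:class} and
Lemma~\ref{lem:formal}. We have proved:

\begin{prop}
\label{prop:embedding}
For some $\varepsilon>0$, the domain $(X,\varepsilon\,\rmd\lambda_X)$
embeds symplectically into $\pi^{-1}(\Int(K_0))\setminus\Phi$, in such a
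way that $h|_X=0$.\qed
\end{prop}

Multiply $\lambda$, $\alpha_S$, and the forms on $W$ by~$\varepsilon$.
It suffices to prove Theorem~\ref{thm:main} with the bound $\leq1$ for
the rescaled forms, and then to take $\kappa=2/\varepsilon$.

\section{Completing the symplectic cobordism}

\subsection{The symplectic cap}

Let $W^-$ be the union of $W$ and the cylindrical end
$\bigl((-\infty,0]\times M,\rmd(\rme^s\alpha)\bigr)$. Form the
symplectic manifold
\[ (\wtV,\tilde\omega)=W^-\cup_S\bigl(V\setminus\Int(X_0)\bigr).\]
We regard $W^-$ as lying over~$\Int(K_0)$. The class $F$ and the
hypersurface $\Phi$ are defined in $\wtV$ as well.

Choose a point $q_0$ over~$p_0$, and an embedded path $\gamma$ starting
at $q_0$ as follows. It runs over $U^\circ$ and then over
$\Int(K_0)\setminus H$ until it first meets~$S$, and it continues
inside~$W^-$. For Theorem~\ref{thm:main}, it goes properly down the
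cylindrical end. For Theorem~\ref{thm:connected}, where we suppose for
contradiction that $M_+\neq\emptyset$, it ends in the interior of a
small collar of~$M_+$.

\subsection{The almost complex structure on $\wtV$}

We use $\tilde\omega$-tame almost complex structures $J$ with the
following properties.
\begin{itemize}
\item[(J1)] $J=J_V$ outside $\pi^{-1}(\Int(K_0))$, and on a closed
neighbourhood of $\Phi$ that is disjoint from $X$ and~$\gamma$.
\item[(J2)] On the cylindrical end, and on a closed collar
$[0,\delta]\times S$ in $\Int(X)\setminus\Int(X_0)$, the structure $J$
is cylindrical and adapted to $\alpha$ and $\alpha_S$, respectively.
\item[(J3)] $J=J_+$ on a closed collar of~$M_+$.
\end{itemize}
Let $\UU$ be the open set where these conditions leave $J$ free. By the
maximum principle, no non-constant sphere meets the collar of~$M_+$;
cf.~\cite[Section~5]{GZ}.

\subsection{Holomorphic spheres in $(\wtV,J)$}

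Call a sphere \emph{vertical} if it lies in a fibre of $\pi$ in
$V\setminus X_0$.

\begin{lem}
\label{lem:spheres}
Let $u$ be a non-constant $J$-holomorphic sphere.
\begin{itemize}
\item[(i)] If $u$ misses $\UU$, then it is vertical.
\item[(ii)] If $u$ has area at most one and does not lie over
$\Int(K_1)$, then it is vertical.
\end{itemize}
\end{lem}

\begin{proof}
(i) The form $\tilde\omega$ is exact on the regions in (J2), and $u$
misses the collar in (J3). So $u$ lies in the region where $J=J_V$.
Since $\omega_P$ is exact, Lemma~\ref{lem:linear}~(ii) shows that
$\pi\circ u$ is constant.

(ii) If $u$ lies over the complement of $K_1$, then (i) applies.
Otherwise $u$ meets the fibre over some point $p\in\partial K_1$. By the
choice of $R$, the map $\pi\circ u$ is locally constant at every
preimage of~$p$. The set of these preimages is thus open and closed, so
it is the whole sphere.
\end{proof}

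Consequently, all stable maps of genus zero in the class $F$ that meet
$\gamma$ lie over a fixed compact subset of~$P'$. The only one through
$q_0$ is the fibre over~$p_0$. This fibre, like every fibre over
$U^\circ$ that misses $X_0$ and along which $J$ is the product
structure, has trivial normal bundle. It is therefore regular, and the
evaluation map on the space of once marked spheres is a local
diffeomorphism there.

\section{The moduli space of holomorphic spheres}

We may assume that $\alpha$ is non-degenerate. Indeed, $\alpha$ is a
$C^\infty$-limit of non-degenerate forms induced on graphs in the
cylindrical end. Their periods are bounded below uniformly, so links of
total action at most one have boundedly many components. By the
Arzel\`a--Ascoli theorem, a subsequence converges to such a link
for~$\alpha$. Being nullhomologous or contractible is preserved in the
limit.

\subsection{Spheres descending the cylindrical end}
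\label{subsection:descending}

Let $u_\nu$ be a sequence of spheres of area at most one that lie over a
compact subset of $P'$ and reach arbitrarily far down the cylindrical
end. None of them is contained in the end. By the compactness theorem
\cite[Theorem~10.2]{BEHWZ}, a subsequence converges to a holomorphic
building of genus zero with at least one level in $\R\times M$.

A non-constant curve in the lowest level has only positive punctures.
Its asymptotic orbits form a nullhomologous Reeb link. By Stokes's
theorem, the total action of the positive punctures of any curve in a
lower level is bounded by the area of the part of $u_\nu$ in the end, in
the limit. So it is at most one.

\subsection{Spheres intersecting an arc}

We use the cobordism invariance of genus zero Gromov--Witten counts in
the following form.

\begin{prop}
\label{prop:virtual}
Let $\mathcal N$ be a symplectic manifold without boundary, not
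necessarily compact, with a tame almost complex structure. Let
$F\in H_2(\mathcal N)$ satisfy $c_1(F)=2$. Write $\ev$ for the
evaluation map on the space of stable maps of genus zero in the class
$F$ with one marked point. Let $\beta\co[0,1]\to\mathcal N$ be an
embedded arc such that $\ev^{-1}(\beta)$ is compact. Suppose that
$\ev^{-1}(\beta(0))$ is a single embedded regular sphere, at which $\ev$
is a local diffeomorphism. Then $\ev^{-1}(\beta(1))\neq\emptyset$.
\end{prop}

Here $\ev^{-1}(\beta)$ has virtual dimension one, so the rational counts
over the two endpoints agree. The count over $\beta(0)$ is $\pm1$, and
an empty space has count zero. For the construction of these counts see
\cite{FO,Par,HWZ}. It takes place in a neighbourhood of the compact set
of curves in question, so it does not require $\mathcal N$ to be closed.
It is used in this way for non-compact targets in~\cite{SZ}.

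\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Suppose that $M=\emptyset$ and $M_+\neq\emptyset$. By
Lemma~\ref{lem:spheres}, the stable maps in the class $F$ that meet
$\gamma$ lie in a compact subset of $\wtV\setminus M_+$. So
$\ev^{-1}(\gamma)$ is compact. No sphere passes through the endpoint
of~$\gamma$, which contradicts Proposition~\ref{prop:virtual}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Suppose that the stable maps in the class $F$ that meet $\gamma$ all
stayed above some level of the cylindrical end. Then
Proposition~\ref{prop:virtual} would fail for a segment of $\gamma$ that
ends below this level. So some sequence of components of such stable
maps descends arbitrarily far. Section~\ref{subsection:descending}
provides the link.
\end{proof}

\subsection{Stable maps under condition (L)}

From now on we assume~(L). Then $W^-$ contains no non-constant
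holomorphic sphere.

Let $\omega'$ be the closed $2$-form on $\wtV$ defined as follows. It
vanishes on $W^-$, it equals $\tilde\omega$ beyond the collar
$[0,\delta]\times S$, and on the collar it equals $\rmd(b(s)\alpha_S)$.
Here $b$ vanishes to infinite order at $0$, equals $\rme^s$ near
$\delta$, and has $b'>0$ on $(0,\delta]$. The form $\omega'$ tames $J$
outside~$W^-$.

Since $h|_X=0$, the class $h$ lifts to $h'\in H^2(V,X;\Z)$. The map
$H^2(V,X;\R)\to H^2(V;\R)$ is injective, because $X$ is simply
connected. So by \eqref{eq:class}, the relative class of the pair
$(\omega_V,\lambda)$ is $h'+\frac15\Phi$. Restricting to $(V,X_0)$ and
using excision, we obtain
\begin{equation}
\label{eq:periods}
\int u^*\omega'\in\Z+\tfrac15\,\Phi\cdot u
\end{equation}
for every compact surface $u$ in $\wtV$ with boundary in~$W^-$.

In particular, a non-constant sphere disjoint from $\Phi$ has a positive
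integer as its $\omega'$-area. Since $\omega'(F)=1$ and $\Phi\cdot F=0$,
every sphere in the class $F$ is simple and disjoint from~$\Phi$.

Let $\MM_\gamma$ be the space of unparametrised spheres in the class $F$
with one marked point that is mapped to~$\gamma$. We take $J$ generic
on~$\UU$. Then simple spheres meeting $\UU$, and pairs of such spheres
with distinct images, are regular. They also satisfy incidence
conditions transversely \cite[Chapters 3 and~6]{MS}, and the same holds
for tangency to~$\Phi$ \cite[Section~6]{CM}. By Lemma~\ref{lem:spheres},
the curves in $\MM_\gamma$ that miss $\UU$ are fibres over~$U^\circ$,
where transversality is automatic. Thus $\MM_\gamma$ is a $1$-manifold
with exactly one boundary point, the fibre through~$q_0$. It is
therefore not compact.

\begin{lem}
\label{lem:nobubbles}
For generic $J$, a sequence in $\MM_\gamma$ whose images stay in a
compact subset of $\wtV$ has a subsequence converging in~$\MM_\gamma$.
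\end{lem}

\begin{proof}
Let $v$ be a Gromov limit. Its components in $\Phi$ are vertical, so the
non-constant ones cover spheres~$\Gamma_p$. All other non-constant
components have non-negative intersection with $\Phi$ and positive
$\omega'$-area.

Suppose first that no non-constant component lies in~$\Phi$. Then all
components are disjoint from~$\Phi$. By \eqref{eq:periods} there is only
one, and we are done.

Otherwise, since $\omega'(\Gamma_p)=3/5$, exactly one non-constant
component lies in $\Phi$, and it covers some $\Gamma_p$ once. By
\eqref{eq:numbers}, the remaining components have total intersection
number $2$ with $\Phi$ and total Chern number~$2$. Their total
$\omega'$-area is $2/5$, so by \eqref{eq:periods} each of them
meets~$\Phi$.

The set $v^{-1}(\Phi)$ is connected. For a connected component not
containing the sphere $\Gamma_p$ would be a point or a tree of constant
spheres. It would have positive local intersection number with $\Phi$,
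and this would persist in the approximating spheres, which miss~$\Phi$.
The domain of $v$ is a tree. Hence each remaining non-constant component
meets $\Phi$ at exactly one point of its domain, and that point is
mapped to~$\Gamma_p$.

One of these components, say $v_1$, meets~$\gamma$. It is not vertical,
since $\gamma$ avoids the fibres over~$H$. So $v_1$ meets~$\UU$. There
are three possibilities.

(1) The sphere $v_1$ is simple and tangent to $\Phi$, with $c_1=2$. With
one marked point, such spheres form a manifold of dimension
$(2n-2)-2+2=2n-2$.

(2) The simple sphere underlying $v_1$ has $c_1=1$. This is the case if
$v_1$ is a double cover, or if there is a second component with the same
image. It is also the case if there is a second component that misses
$\UU$, for that component is then an exceptional sphere. With one marked
point, the dimension is $(2n-4)+2=2n-2$.

(3) There are two distinct simple spheres, both meeting $\UU$, with
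total Chern number~$2$. Their intersection points with $\Phi$ project to
the same point of the $(2n-4)$-dimensional manifold~$H$. With one marked
point, the dimension is
\[ 2(2n-6)+4-(2n-4)+2=2n-2.\]

In each case the evaluation map misses the path $\gamma$ for
generic~$J$. So none of the three possibilities occurs.
\end{proof}

\subsection{Proof of the second part of Theorem~\ref{thm:main}}

Since $\MM_\gamma$ is not compact, Lemmas \ref{lem:spheres}
and~\ref{lem:nobubbles} give a sequence $u_\nu\in\MM_\gamma$ that
descends arbitrarily far. Consider the limit building from
Section~\ref{subsection:descending}. Form the graph whose vertices are
the connected nodal curves in its levels, and whose edges are the
breaking orbits. This graph is a tree with at least one edge, so it has
at least two leaves.

Two leaves correspond to two discs with disjoint interiors in the domain
of~$u_\nu$. Their boundaries are mapped to the cylindrical end, and
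their images miss~$\Phi$. By \eqref{eq:periods}, their $\omega'$-areas
are non-negative integers with sum at most one. After passing to a
subsequence, one of the leaves gives discs $D_\nu$ of $\omega'$-area
zero. Thus $u_\nu(D_\nu)\subset W^-$, and (L) yields
\[ 0<\int_{D_\nu}u_\nu^*\tilde\omega
=\int_{\partial D_\nu}u_\nu^*(\rme^s\alpha).\]
If this leaf were in the top level, its puncture would be negative. The
loop $u_\nu|_{\partial D_\nu}$ would then be $C^1$-close to a Reeb orbit
traversed backwards, and the last integral would be negative. So the
leaf lies in a level $\R\times M$. It is a plane with one puncture,
which is necessarily positive. Its asymptotic orbit is contractible
in~$M$, and has period at most one by
Section~\ref{subsection:descending}.\qed

\begin{thebibliography}{99}

\bibitem{ACH} C. Abbas, K. Cieliebak and H. Hofer, The Weinstein
conjecture for planar contact structures in dimension three,
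\emph{Comment. Math. Helv.} {\bf80} (2005).

\bibitem{Au97} D. Auroux, Asymptotically holomorphic families of
symplectic submanifolds, \emph{Geom. Funct. Anal.} {\bf7} (1997).

\bibitem{Au02} D. Auroux, A remark about Donaldson's construction of
symplectic submanifolds, \emph{J. Symplectic Geom.} {\bf1} (2002).

\bibitem{BEHWZ} F. Bourgeois, Ya. Eliashberg, H. Hofer, K. Wysocki and
E. Zehnder, Compactness results in symplectic field theory,
\emph{Geom. Topol.} {\bf7} (2003).

\bibitem{BGMZ} J. Bowden, F. Gironella, A. Moreno and Z. Zhou, Tight
contact structures without symplectic fillings are everywhere,
arXiv:2211.03680.

\bibitem{CE} K. Cieliebak and Ya. Eliashberg, \emph{From Stein to
Weinstein and Back}, Amer. Math. Soc., 2012.

\bibitem{CM} K. Cieliebak and K. Mohnke, Symplectic hypersurfaces and
transversality in Gromov--Witten theory, \emph{J. Symplectic Geom.}
{\bf5} (2007).

\bibitem{CO} K. Cieliebak and A. Oancea, Symplectic homology and the
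Eilenberg--Steenrod axioms, with an appendix written jointly with
P. Albers, \emph{Algebr. Geom. Topol.} {\bf18} (2018).

\bibitem{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex
geometry, \emph{J. Differential Geom.} {\bf44} (1996).

\bibitem{EMi} Ya. Eliashberg and N. Mishachev, \emph{Introduction to the
$h$-Principle}, Amer. Math. Soc., 2002.

\bibitem{EM} Ya. Eliashberg and E. Murphy, Lagrangian caps,
\emph{Geom. Funct. Anal.} {\bf23} (2013).

\bibitem{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten
invariant, \emph{Topology} {\bf38} (1999).

\bibitem{GZ} H. Geiges and K. Zehmisch, Symplectic cobordisms and the
strong Weinstein conjecture, \emph{Math. Proc. Cambridge Philos. Soc.}
{\bf153} (2012); arXiv:1109.1389.

\bibitem{Go} R. E. Gompf, Toward a topological characterization of
symplectic manifolds, \emph{J. Symplectic Geom.} {\bf2} (2004).

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, Applications of
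polyfold theory I: the polyfolds of Gromov--Witten theory,
\emph{Mem. Amer. Math. Soc.} {\bf248} (2017).

\bibitem{La} O. Lazarev, Contact manifolds with flexible fillings,
\emph{Geom. Funct. Anal.} {\bf30} (2020).

\bibitem{McD} D. McDuff, Symplectic manifolds with contact type
boundaries, \emph{Invent. Math.} {\bf103} (1991).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and
Symplectic Topology}, Amer. Math. Soc., 2004.

\bibitem{MZ} A. Moreno and Z. Zhou, RSFT functors for strong cobordisms
and applications, arXiv:2308.00370.

\bibitem{MPS} V. Mu\~noz, F. Presas and I. Sols, Almost holomorphic
embeddings in Grassmannians with applications to singular symplectic
submanifolds, \emph{J. Reine Angew. Math.} {\bf547} (2002).

\bibitem{MuS} E. Murphy and K. Siegel, Subflexible symplectic manifolds,
\emph{Geom. Topol.} {\bf22} (2018).

\bibitem{Pao} R. Paoletti, Symplectic subvarieties of projective
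fibrations over symplectic manifolds, \emph{Ann. Inst. Fourier} {\bf49}
(1999).

\bibitem{Par} J. Pardon, An algebraic approach to virtual fundamental
cycles on moduli spaces of pseudo-holomorphic curves,
\emph{Geom. Topol.} {\bf20} (2016).

\bibitem{Sm} S. Smale, A Vietoris mapping theorem for homotopy,
\emph{Proc. Amer. Math. Soc.} {\bf8} (1957).

\bibitem{SZ} S. Suhr and K. Zehmisch, Polyfolds, cobordisms, and the
strong Weinstein conjecture, \emph{Adv. Math.} {\bf305} (2017);
arXiv:1411.5016.

\bibitem{Wa66} C. T. C. Wall, Classification problems in differential
topology IV: thickenings, \emph{Topology} {\bf5} (1966).

\bibitem{Wa70} C. T. C. Wall, \emph{Surgery on Compact Manifolds},
Academic Press, 1970.

\bibitem{Yo} T. Yoshiyasu, On Lagrangian embeddings into the complex
projective spaces, \emph{Internat. J. Math.} {\bf27} (2016).

\bibitem{Zh} Z. Zhou, Symplectic fillings of asymptotically dynamically
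convex manifolds I, \emph{J. Topol.} {\bf14} (2021).

\end{thebibliography}

\end{document}
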